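\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{font=\rm}
\usepackage[all]{xy}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lmod}{\text{-}\mathsf{mod}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\stautilt}{\operatorname{\mathsf{s}\tau\text{-}\mathsf{tilt}}}
\newcommand{\twotilt}{\operatorname{\mathsf{2}\text{-}\mathsf{tilt}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
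\newcommand{\tG}{\widetilde G}
\newcommand{\tB}{\widetilde B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title[Support $\tau$-tilting modules over covering blocks]{On support $\tau$-tilting modules over covering blocks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a normal subgroup of $p$-power index in a finite group, $B$ a $p$-block of $G$ and $\tB$ the block covering it. Koshio and Kozakai proved that, under an invariance condition, induction identifies the posets of support $\tau$-tilting modules over $B$ and $\tB$. We give a short proof, in which one lemma on Ext-projective modules is applied first to induction and then to restriction. It needs no finiteness assumption, no mutation and no computation of Auslander--Reiten translates.
\end{abstract}

\maketitle

\section{Introduction}

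The support $\tau$-tilting modules of Adachi--Iyama--Reiten \cite{AIR} over a finite dimensional algebra $\Lambda$ form a partially ordered set $\stautilt\Lambda$. This set parametrizes the functorially finite torsion classes and, when $\Lambda$ is symmetric, the set $\twotilt\Lambda$ of basic two-term tilting complexes. For a block of a finite group it therefore records a supply of derived equivalences, and one would like to know how it changes when the group is enlarged.

Let $k$ be an algebraically closed field of characteristic $p>0$. Eisele--Janssens--Raedschelders \cite{EJR} showed that the poset attached to a block is unchanged when the group is replaced by its direct product with a $p$-group. Koshio--Kozakai \cite{KK1} passed from direct products to extensions. To state their theorem, let $G$ be a normal subgroup of a finite group $\tG$ such that $\tG/G$ is a $p$-group. Let $B$ be a block of $kG$, let $\tB$ be the unique block of $k\tG$ covering $B$, and let $I=I_{\tG}(B)$ be the inertial group of $B$. A $B$-module $U$ is called \emph{$I$-invariant} if $gU\cong U$ for all $g\in I$.

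\begin{theorem}[See Theorem \ref{thm:main}]\label{intro:main}
If every indecomposable $B$-module is $I$-invariant, then $M\mapsto\Ind_G^{\tG}M$ is an isomorphism of partially ordered sets from $\stautilt B$ to $\stautilt\tB$.
\end{theorem}

For finite $\stautilt B$ this is \cite[Theorem 1.2]{KK1}. An isomorphism of posets gives an isomorphism of Hasse quivers, so Theorem \ref{intro:main} also contains the assertion on connected components in \cite[Theorem 4.2]{KK1}. The statement is not new: Koshio--Kozakai removed the finiteness assumption in \cite[Theorem 5.9]{KK2}, where they identify $\stautilt\tB$ with the $I$-invariant part of $\stautilt B$. Our contribution is a simpler proof, which gives this identification as well.

The proof in \cite{KK1} shows that induction commutes with the Auslander--Reiten translation $\tau$ and with mutation, and then uses the fact that a finite component of the Hasse quiver is the whole quiver. The proof in \cite{KK2} treats the two directions separately. For induction it relies on \cite{Ko}, which combines the commutation with $\tau$ and a criterion by approximation sequences. For restriction it proves that $\tau$ commutes with restriction on relatively projective modules, and applies a maximality criterion for $\tau$-rigid pairs. Both papers pass through the Morita equivalence between $\tB$ and a block of $kI$. Commutation with $\tau$ is also central to the extension to skew group algebras in \cite{KKKMM}.

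We use none of these steps. A module $M$ is support $\tau$-tilting exactly when $\add M$ is the class of Ext-projective modules in $\Fac M$. This condition involves only epimorphisms and $\Ext^1$, so exact functors adjoint on both sides transport it directly (Lemma \ref{lem:key}). Induction and restriction are such functors, and on the modules in question both of their composites are multiples of the identity (Lemma \ref{lem:composite}). These two lemmas give the isomorphism. Green's theorem enters only at the end, to show that the induced module is basic.

Two of the ideas have earlier sources. The splitting argument in Lemma \ref{lem:composite}\,(2) is that of \cite[Lemma 3.6]{KK2}, and we reprove it; the filtration behind it is also used in \cite{KS}. Applying one statement on adjoint functors to both induction and restriction is an idea of Breaz--Marcus--Modoi \cite[Proposition 2.7]{BMM}, who work with two-term silting complexes and apply it to restriction when the index is invertible in $k$; see also \cite{BMM2}. Lemma \ref{lem:key} is a module-theoretic relative of their proposition, and its last step follows the pattern of \cite[Theorem 3.4]{KK2}.

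We also recover the other two results announced in the introduction of \cite{KK1}.

\begin{theorem}\label{intro:cyclic}
If $B$ has a cyclic defect group and $e$ simple modules up to isomorphism, then $\Ind_G^{\tG}$ gives an isomorphism $\stautilt B\cong\stautilt\tB$, and these sets have $\binom{2e}{e}$ elements.
\end{theorem}

\begin{corollary}[See Corollary \ref{cor:twotilt}]
In the situation of either theorem, $\Ind_G^{\tG}$ gives an isomorphism $\twotilt B\cong\twotilt\tB$ compatible with the one on support $\tau$-tilting modules.
\end{corollary}

All modules are finite dimensional left modules. For a module $M$, we write $\add M$ for the class of direct summands, and $\Fac M$ for the class of factor modules, of finite direct sums of copies of $M$. The \emph{basic part} $M^{\mathrm b}$ is the direct sum of one copy of each indecomposable summand of $M$, and $|M|$ is the number of these summands. We call $M$ \emph{basic} if $M\cong M^{\mathrm b}$, and \emph{rigid} if $\Ext^1(M,M)=0$.

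Section \ref{sec:tau} states what we quote from $\tau$-tilting theory. Section \ref{sec:mod} sets up the two functors and computes their composites. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ex} contains examples.

\section{Preliminaries for $\tau$-tilting theory}\label{sec:tau}

Throughout this section $\Lambda$ is a finite dimensional $k$-algebra.

\subsection{Support $\tau$-tilting modules and Ext-projective modules}

\begin{definition}[{\cite[Definition 0.1]{AIR}}]
A $\Lambda$-module $M$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0$. It is \emph{support $\tau$-tilting} if, for some idempotent $\varepsilon\in\Lambda$, it is a $\tau$-rigid module over $\Lambda/\Lambda\varepsilon\Lambda$ with $|M|=|\Lambda/\Lambda\varepsilon\Lambda|$.
\end{definition}

The set $\stautilt\Lambda$ consists of the isomorphism classes of basic support $\tau$-tilting modules, ordered by $M\geq M'$ if $M'\in\Fac M$. For a class $\cT$ of modules, put
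\[
\cP(\cT)=\{X\in\cT\mid \Ext^1_\Lambda(X,Y)=0\text{ for all }Y\in\cT\}.
\]
Its members are the \emph{Ext-projective} modules of $\cT$. They are rigid.

The following form of the bijection with torsion classes is all that Theorem \ref{intro:main} needs from $\tau$-tilting theory.

\begin{proposition}[{\cite[Proposition 1.2, Theorem 2.7]{AIR}}]\label{prop:criterion}
A $\Lambda$-module $M$ is support $\tau$-tilting if and only if $\cP(\Fac M)=\add M$.
\end{proposition}

Indeed, \cite[Theorem 2.7]{AIR} says that $M\mapsto\Fac M$ is a bijection from $\stautilt\Lambda$ to the set of functorially finite torsion classes, whose inverse sends $\cT$ to the basic module $M$ with $\add M=\cP(\cT)$. For the ``if'' part one adds the result of Auslander--Smal\o{} \cite{AS}, recalled in \cite[Proposition 1.2]{AIR}, that $\Fac M$ is a functorially finite torsion class whenever $M\in\cP(\Fac M)$.

\subsection{Projective presentations and two-term tilting complexes}

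The next two results are used only for Theorem \ref{intro:cyclic} and Corollary \ref{cor:twotilt}.

\begin{proposition}[{\cite[Theorem 5.5]{AIR}}]\label{prop:g}
A $\tau$-rigid module $M$ is determined up to isomorphism by the isomorphism classes of $P_1$ and $P_0$, where $P_1\to P_0\to M\to0$ is its minimal projective presentation.
\end{proposition}

\begin{proposition}[{\cite[Proposition 2.3, Theorem 3.2, Corollary 3.9]{AIR}, \cite[Example 2.8]{AI}}]\label{prop:complex}
Let $\Lambda$ be symmetric. For $M\in\stautilt\Lambda$ there is a basic projective module $P$, unique up to isomorphism, with $\Hom_\Lambda(P,M)=0$ and $|M|+|P|=|\Lambda|$. If $f\colon P_1\to P_0$ is the minimal projective presentation of $M$, then
\[
M\longmapsto T_M=\bigl(P_1\oplus P\xrightarrow{(f\ 0)}P_0\bigr)
\]
is an isomorphism of partially ordered sets $\stautilt\Lambda\to\twotilt\Lambda$.
\end{proposition}

\section{Preliminaries for modular representation theory}\label{sec:mod}

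We keep $G$, $\tG$, $B$, $\tB$ and $I$ as in the introduction, and put $n=|I:G|$. For a subgroup $H$ of a group $K$, a set of representatives of $K/H$ is denoted by $[K/H]$.

\subsection{Restriction functors and induction functors}

The functors $\Ind_G^{\tG}=k\tG\otimes_{kG}-$ and $\Res_G^{\tG}$ are exact, and each is left adjoint to the other (Frobenius reciprocity, see \cite[Section 8]{Al}). For a $kG$-module $U$ and $g\in\tG$, the conjugate $gU$ is the $kG$-submodule $g\otimes U$ of $\Ind_G^{\tG}U$. Thus
\begin{equation}\label{eq:mackey}
\Res_G^{\tG}\Ind_G^{\tG}U=\bigoplus_{g\in[\tG/G]}gU.
\end{equation}

\begin{theorem}[Green \cite{Gr}]\label{thm:green}
As $k$ is algebraically closed and $\tG/G$ is a $p$-group, $\Ind_G^{\tG}$ sends indecomposable modules to indecomposable modules.
\end{theorem}

\subsection{Block theory}

Recall that $I=\{g\in\tG\mid g1_Bg^{-1}=1_B\}$, and that a block of $k\tG$ \emph{covers} $B$ if it is not annihilated by $1_B$. Since $\tG/G$ is a $p$-group, there is only one such block \cite[Corollary 5.5.6]{NT}. The conjugates of $1_B$ are orthogonal, and their sum is a central idempotent of $k\tG$ which annihilates exactly the blocks not covering $B$. Hence
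\begin{equation}\label{eq:idempotent}
1_{\tB}=\sum_{g\in[\tG/I]}g1_Bg^{-1}.
\end{equation}
In particular $1_{\tB}$ acts as the identity on every module induced from a $B$-module. So we have exact functors
\[
F=\Ind_G^{\tG}\colon B\lmod\to\tB\lmod,\qquad
R=1_B\Res_G^{\tG}\colon\tB\lmod\to B\lmod .
\]
There are no nonzero homomorphisms between modules in different blocks of $kG$. Frobenius reciprocity therefore shows that each of $F$ and $R$ is left adjoint to the other.

\subsection{Lemmas}

\begin{lemma}\label{lem:composite}
Let $U$ be a $B$-module and $X$ a $\tB$-module.
\begin{enumerate}
\item $U$ is a direct summand of $RFU$. If $U$ is $I$-invariant, then $RFU\cong U^{\oplus n}$.
\item $RX$ is $I$-invariant. If $X$ is rigid, then $FRX\cong X^{\oplus n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $gU$ lies in the block $gBg^{-1}$. So \eqref{eq:mackey} gives $RFU=\bigoplus_{g\in[I/G]}gU$.

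(2) The subspace $Y=1_BX$ is a $kI$-submodule of $X$, so its restriction $RX$ is $I$-invariant. By \eqref{eq:idempotent}, $X$ is the direct sum of the translates of $Y$ by $[\tG/I]$, that is, $X\cong\Ind_I^{\tG}Y$. The map $g\otimes y\mapsto gG\otimes gy$ is an isomorphism from $kI\otimes_{kG}Y$ to $k[I/G]\otimes_kY$ with the diagonal action of $I$. Hence
\[
FRX\cong\Ind_I^{\tG}\bigl(k[I/G]\otimes_kY\bigr).
\]
As $I/G$ is a $p$-group, $k[I/G]$ has a composition series with $n$ trivial factors. The exact functor $\Ind_I^{\tG}(-\otimes_kY)$ turns it into a filtration $0=X_0\subset\dots\subset X_n=FRX$ with all factors isomorphic to $X$. If $X$ is rigid and $X_j\cong X^{\oplus j}$, then $0\to X_j\to X_{j+1}\to X\to0$ splits. By induction, $X_n\cong X^{\oplus n}$.
\end{proof}

The second lemma is a standard use of Proposition \ref{prop:g}. It plays no part in Theorem \ref{intro:main}.

\begin{lemma}\label{lem:simple}
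If every simple $B$-module is $I$-invariant, then so is every $\tau$-rigid $B$-module.
\end{lemma}

\begin{proof}
For $g\in I$, the autoequivalence $U\mapsto gU$ of $B\lmod$ fixes the simple modules up to isomorphism, and hence all projective modules. If $U$ is $\tau$-rigid, then so is $gU$, and their minimal projective presentations have isomorphic terms. Now apply Proposition \ref{prop:g}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We begin with the lemma that will serve for both directions.

\begin{lemma}\label{lem:key}
Let $\Lambda$ and $\Gamma$ be finite dimensional $k$-algebras. Let $\Phi\colon\Lambda\lmod\to\Gamma\lmod$ and $\Psi\colon\Gamma\lmod\to\Lambda\lmod$ be exact functors, each left adjoint to the other, and let $M$ be a support $\tau$-tilting $\Lambda$-module. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\Psi\Phi M\in\add M$, and
\item every rigid $\Gamma$-module $X$ is a direct summand of $\Phi\Psi X$.
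\end{enumerate}
Then $\Phi M$ is a support $\tau$-tilting $\Gamma$-module.
\end{lemma}

\begin{proof}
A left adjoint of an exact functor preserves projective modules. So $\Phi$ and $\Psi$ preserve projective resolutions, and both adjunctions extend to $\Ext^1$.

Put $\cT=\Fac M$ and $\cU=\Fac\Phi M$. By exactness and (i), we have $\Phi\cT\subset\cU$ and $\Psi\cU\subset\cT$. By Proposition \ref{prop:criterion}, we know that $\cP(\cT)=\add M$ and must show that $\cP(\cU)=\add\Phi M$. For every $Y\in\cU$,
\[
\Ext^1_\Gamma(\Phi M,Y)\cong\Ext^1_\Lambda(M,\Psi Y)=0,
\]
so $\add\Phi M\subset\cP(\cU)$. Conversely, let $X\in\cP(\cU)$. For every $V\in\cT$,
\[
\Ext^1_\Lambda(\Psi X,V)\cong\Ext^1_\Gamma(X,\Phi V)=0,
\]
so $\Psi X\in\cP(\cT)=\add M$. As $X$ is rigid, it is a direct summand of $\Phi\Psi X\in\add\Phi M$ by (ii).
\end{proof}

Write $(\stautilt B)^I$ for the set of $I$-invariant members of $\stautilt B$. Theorem \ref{intro:main} is a special case of part (2) below.

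\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item The maps $M\mapsto(FM)^{\mathrm b}$ and $N\mapsto(RN)^{\mathrm b}$ are mutually inverse isomorphisms of partially ordered sets between $(\stautilt B)^I$ and $\stautilt\tB$.
\item If every indecomposable $\tau$-rigid $B$-module is $I$-invariant, then $M\mapsto FM=\Ind_G^{\tG}M$ is an isomorphism of partially ordered sets from $\stautilt B$ to $\stautilt\tB$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $M\in(\stautilt B)^I$ and $N\in\stautilt\tB$. The module $N$ is rigid by Proposition \ref{prop:criterion}, so Lemma \ref{lem:composite} gives
\begin{equation}\label{eq:inverse}
RFM\cong M^{\oplus n},\qquad FRN\cong N^{\oplus n}.
\end{equation}
Apply Lemma \ref{lem:key} to $M$ with $(\Phi,\Psi)=(F,R)$, and to $N$ with $(\Phi,\Psi)=(R,F)$. In both cases (i) holds by \eqref{eq:inverse} and (ii) holds by Lemma \ref{lem:composite}. Thus $FM$ and $RN$ are support $\tau$-tilting. Moreover $RN$ is $I$-invariant, and hence so is its basic part. The two maps are therefore well defined. They are mutually inverse by \eqref{eq:inverse}, and they preserve the order because $F$ and $R$ are exact.

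(2) The hypothesis gives $(\stautilt B)^I=\stautilt B$, so it remains to show that $FM$ is basic for $M\in\stautilt B$. Write $M=\bigoplus_iM_i$ with the $M_i$ indecomposable and pairwise non-isomorphic. Each $FM_i$ is indecomposable by Theorem \ref{thm:green}. If $FM_i\cong FM_j$, then applying $R$ gives $M_i^{\oplus n}\cong M_j^{\oplus n}$, whence $i=j$ by the Krull--Schmidt theorem.
\end{proof}

\begin{remark}
The proof of (1) uses only that $I/G$ is a $p$-group and that $\tB$ is the only block covering $B$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{intro:cyclic}]
The block $B$ is either a simple algebra, with $e=1$, or a Brauer tree algebra with $e$ edges, where $e$ divides $p-1$ \cite[Chapter 5]{Al}. In both cases $e<p$, so the $p$-group $I/G$ acts trivially on the $e$ isomorphism classes of simple $B$-modules. Lemma \ref{lem:simple} and Theorem \ref{thm:main}\,(2) give the isomorphism. The set $\stautilt B$ has two elements if $B$ is simple, and $\binom{2e}{e}$ elements if $B$ is a Brauer tree algebra with $e$ edges, by \cite{AMN} and Proposition \ref{prop:complex}.
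\end{proof}

\begin{corollary}\label{cor:twotilt}
Under the hypothesis of Theorem \ref{thm:main}\,(2), there is a commutative square of isomorphisms of partially ordered sets
\[
\xymatrix@C=45pt{
\stautilt B\ar[r]^-{\Ind_G^{\tG}}\ar[d]&\stautilt\tB\ar[d]\\
\twotilt B\ar[r]^-{\Ind_G^{\tG}}&\twotilt\tB
}
\]
whose vertical maps are those of Proposition \ref{prop:complex}.
\end{corollary}

\begin{proof}
It suffices to show that $FT_M\cong T_{FM}$ for $M\in\stautilt B$. Let $P$ be as in Proposition \ref{prop:complex}. Projective modules are $\tau$-rigid, so the proof of Theorem \ref{thm:main}\,(2) shows that $FP$ is basic and that $|FM|=|M|$, $|FP|=|P|$ and $|FB|=|B|$. By that theorem $F$ sends the greatest element $B^{\mathrm b}$ of $\stautilt B$ to the greatest element $\tB^{\mathrm b}$ of $\stautilt\tB$, so $|\tB|=|B|$. Also $\Hom_{\tB}(FP,FM)\cong\Hom_B(P,M^{\oplus n})=0$. Hence $FP$ is the projective module attached to $FM$.

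A projective resolution is minimal exactly when no component of a differential between indecomposable summands is an isomorphism. The exact functor $F$ preserves projective modules and indecomposable modules. It kills no nonzero module, so it reflects isomorphisms. Therefore it preserves minimal projective resolutions, and $FT_M\cong T_{FM}$.
\end{proof}

\section{Applications and Examples}\label{sec:ex}

\begin{example}
Rigidity cannot be dropped from Lemma \ref{lem:composite}\,(2). If $G=1$, $\tG=C_p$ and $X$ is the trivial module, then $FRX=kC_p$ is indecomposable of dimension $p$.
\end{example}

\begin{example}
Let $p$ be odd, $D$ an abelian $p$-group of rank $r\geq1$ and $Q$ a $p$-subgroup of $\operatorname{Aut}(D)$. Let $C_2$ act on $D$ by inversion, and put
\[
G=D\rtimes C_2,\qquad \tG=D\rtimes(C_2\times Q).
\]
The simple $kG$-modules are the trivial module $k$ and the sign module $s$, and $\Ext^1_{kG}(k,s)\cong\Hom(D,k)$ has dimension $r$. So $kG$ is a single block, and hence so is $k\tG$. Both simple modules are $\tG$-invariant. By Lemma \ref{lem:simple} and Theorem \ref{thm:main}\,(2), induction gives
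\[
\stautilt kG\cong\stautilt k\tG .
\]
For $r=1$ the group $G$ is dihedral, as in the example of \cite[Section 5]{KK1}, and both posets have six elements. For $r\geq2$ the Kronecker algebra is a factor algebra of $kG$, so $kG$ has infinitely many bricks and both posets are infinite by \cite[Theorem 1.4]{DIJ}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem{Al} J.~L.~Alperin, \emph{Local representation theory}, Cambridge Studies in Advanced Mathematics 11, Cambridge University Press, 1986.

\bibitem{AMN} H.~Asashiba, Y.~Mizuno and K.~Nakashima, \emph{Simplicial complexes and tilting theory for Brauer tree algebras}, J. Algebra \textbf{551} (2020), 119--153.

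\bibitem{AS} M.~Auslander and S.~O.~Smal\o, \emph{Almost split sequences in subcategories}, J. Algebra \textbf{69} (1981), 426--454.

\bibitem{BMM} S.~Breaz, A.~Marcus and G.~C.~Modoi, \emph{Support $\tau$-tilting modules and semibricks over group graded algebras}, arXiv:2209.02992.

\bibitem{BMM2} S.~Breaz, A.~Marcus and G.~C.~Modoi, \emph{Migration of silting objects via adjoint pairs}, arXiv:2606.25187.

\bibitem{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), 852--892.

\bibitem{EJR} F.~Eisele, G.~Janssens and T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018), 1377--1413.

\bibitem{Gr} J.~A.~Green, \emph{On the indecomposable representations of a finite group}, Math. Z. \textbf{70} (1959), 430--445.

\bibitem{KKKMM} Y.~Kimura, R.~Koshio, Y.~Kozakai, H.~Minamoto and Y.~Mizuno, \emph{$\tau$-tilting theory and silting theory of skew group algebra extensions}, arXiv:2407.06711.

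\bibitem{Ko} R.~Koshio, \emph{On induced modules of inertial-invariant support $\tau$-tilting modules over blocks of finite groups}, arXiv:2208.14680.

\bibitem{KK1} R.~Koshio and Y.~Kozakai, \emph{On support $\tau$-tilting modules over blocks covering cyclic blocks}, arXiv:2004.12021.

\bibitem{KK2} R.~Koshio and Y.~Kozakai, \emph{Normal subgroups and support $\tau$-tilting modules}, arXiv:2301.04963.

\bibitem{KS} Y.~Kozakai and A.~Sakai, \emph{Clifford's theorem for bricks}, arXiv:2312.07299.

\bibitem{NT} H.~Nagao and Y.~Tsushima, \emph{Representations of finite groups}, Academic Press, 1989.

\end{thebibliography}

\end{document}
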